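\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Hdim}{\dim_{\operatorname{H}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Rays landing on the real slice]
{An elementary proof of Zakeri's theorem on the real slice of the
Mandelbrot set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zakeri showed that the parameter rays of the Mandelbrot set with a real
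landing point form a set of angles of measure zero and Hausdorff
dimension $1$. We give a short proof which takes from holomorphic
dynamics only the Douady--Hubbard formula for the Riemann map. The
measure is computed by Fourier series, and the dimension by a
contraction argument near $z^2-2$ together with Rouch\'e's theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $Q_c(z)=z^2+c$. The {\it Mandelbrot set} $M$ consists of those
$c\in\CC$ for which the critical point $0$ has bounded orbit under $Q_c$.
By a theorem of Douady and Hubbard, there is a conformal isomorphism
$\Psi:\CC\sm\overline{\DD}\to\CC\sm M$ with $\Psi(w)/w\to1$ as
$w\to\infty$. For $t\in\TT=\RR/\ZZ$, the curve
$R_M(t):=\{\Psi(re^{2\pi it}):r>1\}$ is the {\it parameter ray} of angle
$t$. It {\it lands} if the limit
$$c(t):=\lim_{r\searrow1}\Psi(re^{2\pi it})$$
exists, in which case $c(t)\in\partial M$. The subject of this note is
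the Borel set
$$\cE:=\{t\in\TT: R_M(t)\text{ lands and } c(t)\in\RR\}$$
of angles which land on the {\it real slice} $M\cap\RR=[-2,1/4]$. Its
Lebesgue measure is, by definition, the {\it harmonic measure} of the real
slice. The main result of Zakeri's paper \cite{Z1} is the following pair
of statements.

\begin{theorem}\label{A}
The set $\cE$ has Lebesgue measure zero. Equivalently, $[-2,1/4]$ is a
null set for the harmonic measure of $M$.
\end{theorem}

\begin{theorem}\label{B}
The set $\cE$ has Hausdorff dimension $1$.
\end{theorem}

Zakeri obtains both from a combinatorial description of the angles whose
prime-end impressions meet $\RR$. That description rests on the density of
hyperbolicity among real quadratics \cite{GS1,Ly}, on the local
connectivity of their Julia sets \cite{LvS}, and on the theory of rational
parameter rays. Later, Bonanno, Carminati, Isola and Tiozzo \cite{BCIT}
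recovered Theorem~\ref{B} from continued fractions, Bruin and Schleicher
\cite{BS} recovered both theorems from their estimates on biaccessible
angles, and Tiozzo \cite{T} expressed the dimension for each section
$[c,1/4]$ in terms of entropy. These papers prove much more than the two
theorems. However, they too measure a combinatorial model of $\cE$, and so
they depend on results which match the model with actual rays.
Theorem~\ref{A} also follows from the description of typical parameters
for harmonic measure; see \cite{GS2,Sm,Z2}.

The proofs below work with $\cE$ itself. They use no rigidity, local
connectivity, kneading theory or landing theorem from dynamics. Both
compare $Q_c$ with the Chebyshev polynomial $Q_{-2}$, which satisfies
$Q_{-2}(w+w^{-1})=w^2+w^{-2}$.

For the measure, put $c=\Psi(w)$ and $N=2^n$. On the unit circle,
$$Q_c^{\circ n}(c)=w^N-\frac c2\,w^{-N}+
(\text{terms of much higher frequency}).$$
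We show in \S\ref{sec:measure} that the left side can be real for all $n$
on a set of positive measure only if $-c/2=1$ almost everywhere on that
set. The theorem of F.~and M.~Riesz excludes this. I have not seen this
argument elsewhere. The expansion itself refines by one term the known
fact that $c\mapsto Q_c^{\circ n}(c)$ is a Faber polynomial of $M$
(compare \cite{BFH,ES}).

For the dimension, we show in \S\ref{sec:dim} that every binary sequence
with bounded runs of equal digits has a tail in common with an angle in
$\cE$. Such sequences already appear in \cite{Z1}, and Tiozzo \cite{T}
also bounds the dimension by carrying dynamical angles to parameter space
with piecewise linear maps. The plan of following a dynamic ray as $c$
varies, and making the critical orbit hit it, goes back to Douady and
Hubbard's treatment of Misiurewicz points \cite{DH}. Shishikura \cite{Sh}
transferred hyperbolic sets to parameter space in a similar way, and
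general landing theorems for non-recurrent angles are known (see
\cite{GZ}). The simplification here is that near $c=-2$ the plan
reduces to two explicit equations, and these give at once that the ray
lands and that its landing point is real.

\section{Background material}
\label{sec:bg}

\subsection*{The Riemann map}

The facts in this subsection can be found in \cite{DH} or
\cite[Chapters II and VIII]{CG}. For $n\geq0$, let
$$P_n(c):=Q_c^{\circ n}(c),$$
a monic real polynomial of degree $2^n$. If $c\in M$, then
$|P_n(c)|\leq2$ for all $n\geq 0$. If $|c|>2$, then $|P_n(c)|$ increases
with $n$.

The inverse $\Phi:=\Psi^{-1}$ is given by the Douady--Hubbard formula
$\Phi(c)=\varphi_c(c)$. Here $\varphi_c$ is the B\"ottcher coordinate of
$Q_c$, which satisfies $\varphi_c\circ Q_c=\varphi_c^2$ and
$\varphi_c(z)/z\to1$ as $z\to\infty$. Thus
$\Phi(c)^{2^n}=\varphi_c(P_n(c))$, and so
\begin{equation}\label{eqn:lim}
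\lim_{n\to\infty}\frac{\Phi(c)^{2^n}}{P_n(c)}=1
\qquad\text{for each } c\notin M.
\end{equation}
When $|c|$ is large, the usual product formula for $\varphi_c$ gives
\begin{equation}\label{eqn:prod}
\Phi(c)^{2^n}=P_n(c)\prod_{k\geq0}
\left(1+\frac{c}{P_{n+k}(c)^2}\right)^{1/2^{k+1}},
\end{equation}
with principal values of the roots.

\subsection*{Boundary values}

A bounded holomorphic function in $\{|w|>1\}$ has radial limits at almost
every point of the unit circle (Fatou). Unless the function is identically
zero, these limits are non-zero almost everywhere (F.~and M.~Riesz). See
for example \cite[Chapters 1 and 2]{Du}. Fatou's theorem for $\Psi(w)/w$
shows that $c(t)$ is defined for almost every $t$.

\section{The measure of $\cE$}
\label{sec:measure}

\begin{lemma}\label{expansion}
Let $n\geq1$ and $N=2^n$. The holomorphic function
$$g_n(w):=P_n(\Psi(w))-w^N+\frac{\Psi(w)}{2w^N},\qquad |w|>1,$$
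is $O(w^{2-3N})$ as $w\to\infty$, and $|g_n|\leq4$ everywhere.
\end{lemma}

\begin{proof}
Keep $n$ fixed and let $c\to\infty$ in \eqref{eqn:prod}. The factor with
$k=0$ is $1+c/(2P_n^2)+O(c^{2-4N})$. The other factors have product
$1+O(c^{1-4N})$, because $|P_{n+k}|\geq|P_{n+1}|$ for $k\geq1$ and the
exponents are summable. Hence
$$\Phi^N=P_n+\frac{c}{2P_n}+O(c^{2-3N}).$$
In particular $\Phi^N/P_n=1+O(c^{1-2N})$, so
$c/P_n=c/\Phi^N+O(c^{2-3N})$. Substituting $c=\Psi(w)\sim w$ gives the
first claim. As $|w|\to1$, the point $\Psi(w)$ accumulates only on $M$, so
$\limsup|g_n(w)|\leq2+1+1$. The maximum principle gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
With $N=2^n$ as above, define for almost every $t$
$$f_n(t):=\sin(2\pi Nt)\,\lim_{r\searrow1}g_n(re^{2\pi it}).$$
By dominated convergence, the Fourier coefficients of the radial limit of
$g_n$ are the Laurent coefficients of $g_n$. Therefore
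Lemma~\ref{expansion} shows that $|f_n|\leq4$ and that
$\widehat{f_n}(k)=0$ for $k>2-2N$. By Parseval's identity and the
Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:zero}
\left|\int_{\cE}f_n\,dt\right|\leq
4\,\Bigg(\sum_{k\leq2-2N}
\big|\widehat{{\mathbf 1}_{\cE}}(k)\big|^2\Bigg)^{1/2}
\longrightarrow0\qquad\text{as } n\to\infty.
\end{equation}

For $t\in\cE$, both $c(t)$ and $P_n(c(t))$ are real, so
$$\im f_n(t)=-\Big(1+\frac{c(t)}2\Big)\sin^2(2\pi Nt)
=-\frac14\,(c(t)+2)\,(1-\cos(4\pi Nt)).$$
Integrate over $\cE$ and let $n\to\infty$. By \eqref{eqn:zero} and the
Riemann--Lebesgue lemma,
$$\int_{\cE}(c(t)+2)\,dt=0.$$
The integrand is non-negative, so $c(t)=-2$ almost everywhere on $\cE$.
But the theorem of F.~and M.~Riesz, applied to $(\Psi(w)+2)/w$, says that
$c(t)\neq-2$ almost everywhere on $\TT$. Hence $\cE$ has measure zero.
\end{proof}

\section{The dimension of $\cE$}
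\label{sec:dim}

Let $\cA$ be the set of $s\in\TT$ whose orbit $\{2^ns\}_{n\geq0}$ stays at
a positive distance from $0$. Theorem~\ref{B} is a consequence of the
next statement.

\begin{lemma}\label{tail}
For each $s\in\cA$ there are $t\in\cE$ and an integer $\ell\geq1$ such
that $2^\ell t-s$ is a dyadic rational.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{B} (assuming Lemma~\ref{tail})]
By the lemma, $\cA$ is covered by the images of $\cE$ under the countably
many Lipschitz maps $t\mapsto2^\ell t-x$ with $x$ dyadic. Thus
$\Hdim\cE\geq\Hdim\cA$.

For $p\geq2$, consider the angles whose digits in base $2^p$ all lie in
$\{1,\ldots,2^p-2\}$. In base $2$ such an angle never has $2p$ consecutive
equal digits, so it belongs to $\cA$. These angles form a self-similar
set made of $2^p-2$ disjoint copies of itself scaled by $2^{-p}$, which
has dimension $\log(2^p-2)/\log 2^p$ (see \cite[Chapter 9]{F}). Letting
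$p\to\infty$ gives $\Hdim\cA=1$.
\end{proof}

We prepare for Lemma~\ref{tail} with two auxiliary lemmas. Fix $s\in\cA$,
put $\zeta:=e^{2\pi is}$, and let $S$ be the closure of
$\{\zeta^{2^n}\}_{n\geq0}$. Squaring maps $S$ into itself and $1\notin S$,
so $S$ contains none of the points $\pm1,\pm i$. The set
$$X:=\{r\sigma:\sigma\in S,\ r\geq1\}\cup\{\infty\}$$
is compact in the Riemann sphere, and squaring maps it into itself as
well. The first lemma continues the map $w\mapsto w+w^{-1}$ on $X$ to
parameters near $-2$. Solving a conjugacy equation in a space of
continuous functions is a standard device from the theory of structural
stability (compare \cite{Mo}).

\begin{lemma}\label{conj}
There are $0<\ve_0<1$ and a continuous function $(c,w)\mapsto h_c(w)$,
defined for $|c+2|<\ve_0$ and $w\in X\sm\{\infty\}$ and holomorphic in
$c$, such that
\begin{enumerate}
\item[(i)] $Q_c(h_c(w))=h_c(w^2)$;
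\item[(ii)] $h_c(w)/w\to1$ as $w\to\infty$;
\item[(iii)] $h_{-2}(w)=w+w^{-1}$;
\item[(iv)] $h_c(w)$ is real whenever $c$ is real and $w\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions
$$a(w):=\frac1{w^2-w^{-2}},\qquad b(w):=\frac{w-w^{-1}}{w+w^{-1}}$$
are continuous on $X$, with $a(\infty)=0$ and $b(\infty)=1$, and they are
purely imaginary on $S$. Let $L\geq1$ be a bound for $|a|$ and $|b|$ on
$X$, and put $\ve_0:=1/(8L^2)$. We look for a solution of the form
$$h_c(w)=w+w^{-1}+(w-w^{-1})\,v(w),$$
where $v$ is a continuous complex function on $X$. Expanding the square
gives
$$Q_c(h_c(w))-h_c(w^2)=2(w^2-w^{-2})\,\big(v(w)-T_cv(w)\big),$$
where
$$T_cv(w):=\tfrac12\big(v(w^2)-(c+2)\,a(w)-b(w)\,v(w)^2\big).$$
So (i) holds if $v$ is a fixed point of $T_c$.

Suppose $|c+2|<\ve_0$. For $v,\tilde v$ in the ball $\|v\|\leq1/(4L)$ of
the supremum norm, we have
$$\|T_cv\|\leq\frac12\Big(\frac1{4L}+\frac1{8L}+\frac1{16L}\Big)
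<\frac1{4L},\qquad
\|T_cv-T_c\tilde v\|\leq\frac34\,\|v-\tilde v\|.$$
Hence the iterates $T_c^{\circ k}(0)$ converge to a fixed point $v_c$,
uniformly in $c$ and $w$. By induction, each iterate is continuous in
$(c,w)$ and polynomial in $c$, vanishes when $w=\infty$ or $c=-2$, and is
purely imaginary when $c\in\RR$ and $w\in S$. Thus $v_c(w)$ is continuous,
holomorphic in $c$, and has the same vanishing and symmetry properties.
These give (ii), (iii) and (iv).
\end{proof}

The second lemma finds parameters whose critical orbit hits the curve
$r\mapsto h_c(r\zeta)$.

\begin{lemma}\label{path}
There are an integer $\ell\geq1$, a number $r_0>1$ and a continuous path
$\gamma:[1,r_0]\to\{|c+2|<\ve_0\}$ such that $\gamma(1)$ is real and
$$P_\ell(c)=h_c(r\zeta)\qquad\text{for } c=\gamma(r),\ 1\leq r\leq r_0.$$
\end{lemma}

\begin{proof}
At $(c,r)=(-2,1)$, the number $h_c(r\zeta)-c$ equals $2\re\zeta+2>0$.
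Choose $0<\ve<\ve_0$ and $r_0>1$ so that its real part stays positive on
the compact set $K:=\{|c+2|\leq\ve\}\times[1,r_0]$. Using the principal
square root, define functions on $K$ by
$$z_0:=h_c(r\zeta),\qquad z_{k+1}:=\sqrt{z_k-c}.$$
Recall that $\re\sqrt{u}\geq\sqrt{\re u}$ when $\re u>0$. Since
$\re(-c)>1$, it follows inductively that every radicand has positive real
part, that $\re z_1>0$, and that $\re z_k>1$ for $k\geq2$. In particular,
each $z_k$ is continuous on $K$, holomorphic in $c$, and real when $c$ is
real and $r=1$.

The identity $(z_{k+1}-2)(z_{k+1}+2)=(z_k-2)-(c+2)$ gives
$$|z_{k+1}-2|\leq\tfrac13\big(|z_k-2|+\ve\big)\qquad\text{for } k\geq1,$$
and therefore $|z_k-2|\leq3^{1-k}\max_K|z_1-2|+\ve/2$. Fix $\ell\geq 1$ so
large that $|z_\ell-2|<\ve$ on $K$. By Rouch\'e's theorem, for each $r$
the function
$$c\longmapsto c+z_\ell=(c+2)+(z_\ell-2)$$
has exactly one zero $\gamma(r)$ in the disk $|c+2|\leq\ve$. The graph of
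$\gamma$ is closed in $K$, so $\gamma$ is continuous. For $r=1$ the
function is real on the interval $[-2-\ve,-2+\ve]$ and has opposite signs
at its ends, so $\gamma(1)$ is real. Finally, if $c=\gamma(r)=-z_\ell$,
then $Q_c$ maps
\begin{equation}\label{eqn:orbit}
c\mapsto z_{\ell-1}\mapsto\cdots\mapsto z_1\mapsto z_0=h_c(r\zeta).
\end{equation}
This is the required equation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tail}]
We check that $\gamma$ traces the end of a parameter ray. Let
$1<r\leq r_0$, $c=\gamma(r)$ and $w=r\zeta$. By Lemma~\ref{path} and
Lemma~\ref{conj}(i) and (ii),
$$\frac{P_{\ell+k}(c)}{w^{2^k}}=\frac{h_c(w^{2^k})}{w^{2^k}}
\longrightarrow1\qquad\text{as } k\to\infty.$$
Hence $c\notin M$, and by \eqref{eqn:lim} the number
$u:=\Phi(c)^{2^\ell}/w$ satisfies $u^{2^k}\to1$. Since $|y^2-1|\geq|y-1|$
for $y$ near $1$, this forces $u^{2^k}=1$ for large $k$. In other words,
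$u=e^{2\pi ix}$ with $x$ a dyadic rational.

Now $u$ depends continuously on $r\in(1,r_0]$ and takes values in a
countable set, so it is constant. Thus
$\Phi(\gamma(r))^{2^\ell}=re^{2\pi i(s+x)}$. By continuity again, there is
a single $t\in\TT$ with $2^\ell t=s+x$ such that
$$\gamma(r)=\Psi\big(r^{1/2^\ell}e^{2\pi it}\big)
\qquad\text{for } 1<r\leq r_0.$$
Letting $r\searrow1$, we see that $R_M(t)$ lands at the real point
$\gamma(1)$. So $t\in\cE$.
\end{proof}

\begin{remark}
The landing points found above are critically non-recurrent. Indeed,
$h_c(w)=(w+w^{-1})(1+b(w)v_c(w))$ never vanishes, because $|bv_c|\leq1/4$.
For $c=\gamma(1)$, it follows from \eqref{eqn:orbit} that the orbit of the
critical value lies in the compact set
$\{c,z_{\ell-1},\ldots,z_1\}\cup h_c(S)$, which omits $0$. So the angles
of the rays landing at real non-recurrent parameters already form a set of
dimension $1$. In \cite[\S5]{Z1}, Zakeri passes from such a set of angles
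to the dimension of the parameters themselves by Makarov's dimension
theorem. That step, and his passage from Theorem~\ref{B} to the tuned
images of the real slice, are not repeated here.
\end{remark}

\end{document}
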